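\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\stack}{\otimes_{\mathrm s}}
\newcommand{\caC}{\mathcal C}
\newcommand{\caE}{\mathcal E}
\newcommand{\caR}{\mathcal R}
\newcommand{\caS}{\mathcal S}
\setlist[enumerate]{label=(\roman*)}

\title{Absorption of topological order under stacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that stacking with a gapped state can make intrinsic topological order disappear. For every finite group $G$ and every dimension $d\geq4$ there is a gapped ground state $\nu$ of a finite range commuting projector Hamiltonian, with spins of bounded dimension, such that $\nu$ stacked with the $G$ gauge theory is related to $\nu$ alone by a finite depth circuit. Consequently, every additive invariant of gapped phases vanishes on these gauge theories. In three dimensions, a gapped catalyst lowers the depth needed to prepare the gauge theory on a cube of side $N$ from order $N$ to order $\log N$. For stabilizer catalysts with local topological order this is optimal up to a factor $\log\log N$. In two dimensions, catalysts with zero correlation length give at most a constant speed-up.
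\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stacking turns the set of gapped phases into a commutative monoid, whose units are Kitaev's invertible phases~\cite{Kit13}. Bachmann, Getz, Naaijkens and Wray~\cite{BGNW} proved that invertible states in the plane have no anyons. In other words, no second layer can cancel anyons so that the stack becomes trivial.

There is another way in which a layer could disappear. We say that a state $\nu$ \emph{absorbs} a state $\omega$ if $\nu\stack\omega$ is in the same phase as $\nu$. The phases absorbed by some gapped state are exactly those which vanish in the group completion of the monoid. This is the stable notion of triviality on which the $K$-theoretic classification of free fermions is based~\cite{Kit09}. Operationally, $\nu$ is a \emph{catalyst}: it allows one to produce $\omega$ from a product state in constant time, and it is returned unchanged. Without a catalyst, the creation of topological order takes a time proportional to the diameter of the system~\cite{BHV}.

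The known results suggest that intrinsic topological order cannot be absorbed. Under the hypotheses of~\cite{BGNW} the number of irreducible superselection sectors is multiplicative, so a planar state with finitely many sectors absorbs no anyons. Kim, Kitaev, Moses and Ranard~\cite[Theorem~2]{KKMR} show that, among two-dimensional states obeying their entanglement bootstrap axioms, an absorbed state is trivial. In any dimension, the topological entanglement entropy~\cite{KP,LW} is expected to be an additive invariant which detects a gauge theory. Many-body catalysts were introduced by Stephen, Nandkishore and Zhang~\cite{SNZ}, who construct them for symmetry protected phases, which are invertible. They also recall that a toric code and a double semion model become equivalent after stacking with a double semion model. That equivalence does not change the number of anyons.

We show that the expectation fails in dimension four and above. Let $\omega_G$ be the frustration-free ground state of Kitaev's quantum double model~\cite{Kit03} on $\Z^d$, namely the deconfined gauge theory of a finite group $G$. For $G=\Z_2$ it is the toric code. We state the results briefly here, and give the definitions in Section~\ref{sec:setting}. The main one is Theorem~\ref{thm:absorb}.

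\begin{thmalpha}\label{A}
Let $d\geq4$ and let $G$ be a finite group. There is a state $\nu$ on $\Z^d$, with spins of bounded dimension, such that $\nu\stack\omega_G$ and $\nu$ are related by a finite depth circuit with product state ancillas. The state $\nu$ is the unique frustration-free ground state of a finite range commuting projector Hamiltonian with local topological order. In particular it is pure and gapped, and it has zero correlation length.
\end{thmalpha}

\begin{coralpha}\label{B}
Let $d\geq4$. Any invariant of gapped phases on $\Z^d$ which takes values in an abelian group and is additive under stacking vanishes on $\omega_G$. Moreover, after stacking with one fixed gapped system, the $G$ gauge theory is connected to a trivial paramagnet by a uniformly gapped path of finite range Hamiltonians.
\end{coralpha}

Thus no topological entanglement entropy can be finite, additive and phase invariant on all gapped ground states in these dimensions, and also detect the toric code.

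Three dimensions turn out to be critical. Let $\omega_G^N$ be the gauge theory on a cube of side $N$ with free boundary conditions. The second result is Theorem~\ref{thm:three}.

\begin{thmalpha}\label{C}
Let $d=3$ and let $N$ be a power of two. There is a catalyst with the properties listed in Theorem~\ref{A}, uniformly in $N$, with which $\omega_G^N$ is prepared in depth $O(\log N)$.
\end{thmalpha}

Hence the three-dimensional toric code is also stably trivial if phases are defined by circuits of logarithmic depth. Our last result, Theorems~\ref{thm:two} and~\ref{thm:lower}, shows that the dependence on the dimension is real.

\begin{thmalpha}\label{D}
Let $G$ be non-trivial, and suppose that $\omega_G^N$ is prepared in depth $D$ with a catalyst $\nu$ whose spins have bounded dimension.
\begin{enumerate}
\item If $d=2$ and $\nu$ is pure with zero correlation length, then $D\geq cN$.
\item If $d=3$ and $\nu$ is a Pauli stabilizer state with local topological order, then $D\geq c\log N/\log\log N$ for large $N$. The circuit need not be Clifford.
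\end{enumerate}
In both cases, no such $\nu$ absorbs $\omega_G$ on the infinite lattice.
\end{thmalpha}

For $G=\Z_2$ our catalysts are stabilizer states. So for $d\geq2$, the toric code on $\Z^d$ is absorbed by a stabilizer state with local topological order if and only if $d\geq4$. We do not know whether (ii) holds for all gapped catalysts. Our catalysts are not translation invariant, and we do not know whether they can be chosen to be.

Theorem~\ref{A} is an Eilenberg swindle in which the infinite direction is the length scale. The state $\nu$ is a stack of infinitely many gauge theories. Layer $t$ lives on the two-dimensional faces of a grid whose spacing is of order $t$. These faces are subdivided into unit plaquettes, which keeps the Hamiltonian of finite range. Consecutive layers differ by a bounded deformation, so one circuit can turn every layer into its predecessor, and the first layer into $\omega_G$. Layer $t$ occupies a fraction of order $t^{2-d}$ of the sites, and this is summable precisely when $d\geq4$. An arithmetic choice of the positions of the layers turns the bound on the average density into a bound at every site.

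Several ingredients come from earlier work. Swindles with infinitely many full layers appear in Kitaev's theory of invertible states~\cite{Kit13}, and catalysts which store the intermediate stages of a protocol are familiar in entanglement theory~\cite{DFLY}. Local changes of the graph of a gauge theory go back to~\cite{DKLP,AV}, and sheets of surface code are used to make long checks local in~\cite{WB}. Both lower bounds use the corner argument of Bravyi, Poulin and Terhal~\cite{BPT}, see also~\cite{FHKK}. In three dimensions that argument alone gives only a constant bound on the depth. The logarithm comes from counting relations among the checks across all length scales.

Section~\ref{sec:construction} contains the constructions and Section~\ref{sec:obstructions} the lower bounds.

\section{Setting}\label{sec:setting}

\subsection{Spin systems, circuits and stacking}

Distances in $\Z^d$ are measured in the supremum norm, and $X^{+w}$ is the set of sites within distance $w$ of $X$. A \emph{cube of side} $\ell\geq1$ is a translate of $\Lambda_\ell=\{0,\dots,\ell\}^d$. A spin system has a finite dimensional Hilbert space at each site, of uniformly bounded dimension. The stacking product $\stack$ is the site-wise tensor product. It makes sense for infinitely many layers if the total on-site dimension stays bounded. By a \emph{product state} we mean a tensor product of pure on-site states.

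A \emph{circuit} of depth $D$ is a composition of $D$ layers of unitary gates. The gates of one layer have disjoint supports, and all gates have diameter bounded by a fixed constant. An isomorphism $\alpha$ between two quasi-local algebras has \emph{range} $D$ if $\alpha$ and $\alpha^{-1}$ map observables supported in $X$ to observables supported in $X^{+D}$. The range of a circuit is at most a constant times its depth.

\begin{defn}\label{def:catalyst}
A state $\nu$ is a \emph{catalyst of range $D\geq1$} for $\omega$ if there are product states $\varphi,\varphi'$ and an isomorphism $\alpha$ of range $D$ such that
\[
(\nu\stack\omega\stack\varphi')\circ\alpha=\nu\stack\varphi .
\]
We say that $\nu$ \emph{absorbs} $\omega$ if $\alpha$ is a finite depth circuit, after a site-wise identification of the two algebras.
\end{defn}

A finite depth circuit is a locally generated automorphism in the sense of~\cite{BGNW}. Our constructions produce circuits, while the lower bounds apply to all isomorphisms of range $D$.

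\subsection{Commuting projector models}

A commuting projector Hamiltonian is a family of commuting projections, called its terms. Their supports have diameter at most some $\xi\geq1$, and a bounded number of them meet each site. A state is \emph{frustration-free} if it vanishes on all terms. We use the following version of the local topological order condition of~\cite{BHM}, in which the buffer is proportional to the size of the region.

\begin{defn}\label{def:LTO}
The Hamiltonian has \emph{local topological order} (LTO) with constant $\kappa$ if it has a frustration-free state $\nu$ with the following property. For each cube $Q$ of side $\ell$, every state which vanishes on the terms supported in $Q^{+\kappa\ell}$ agrees with $\nu$ on $Q$.
\end{defn}

\begin{lem}\label{lem:LTO}
Under LTO, $\nu$ is the only frustration-free state. It is pure, and it is a non-degenerate ground state with gap at least one in its GNS representation. It has zero correlation length: $\nu(AB)=\nu(A)\nu(B)$ if the supports of $A$ and $B$ are more than $2\xi$ apart. A stack of such models with common $\xi$ and $\kappa$, in which boundedly many layers are present at each site, again has LTO.
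\end{lem}

\begin{proof}
Uniqueness is immediate. The frustration-free states form a face of the state space, so $\nu$ is pure. Let $\Omega$ be its GNS vector. The GNS Hamiltonian is the sum of the terms and has integer spectrum. Any unit vector in its kernel induces $\nu$, and is therefore a multiple of $\Omega$. This gives the gap.

Let $P_A$ be the projection onto the common kernel of the terms meeting the support of $A$. Then $P_AA\Omega$ is annihilated by all terms, so it equals $\nu(A)\Omega$. Since $P_A$ commutes with $B$, we get $\nu(BA)=\nu(BP_AA)=\nu(B)\nu(A)$.

Finally, by polarization LTO is equivalent to $PAP=\nu(A)P$ for all $A$ supported in $Q$, where $P$ projects onto the common kernel of the terms in $Q^{+\kappa\ell}$. This identity passes to tensor products.
\end{proof}

\subsection{Gauge theories on skeleta}

Let $d\geq2$, let $L\geq1$, and let $L_1,\dots,L_d\in\{L,2L\}$. The hyperplanes $x_j\in L_j\Z$ cut $\mathbb R^d$ into cells. The \emph{skeleton} with these spacings is the union of the two-dimensional \emph{faces} of the cells. Equivalently, it is the set of points $x$ such that $x_j\in L_j\Z$ for at least $d-2$ indices $j$. We subdivide it into unit squares, called \emph{plaquettes}. We also allow its intersection with $[0,N]^d$ when all $L_j$ divide $N$, and translates by vectors in $\Z^d$.

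\begin{defn}
Take a skeleton and a family of lattice rectangles with disjoint interiors. Assume that each rectangle has aspect ratio at most two and that its boundary lies in the skeleton. A \emph{decorated skeleton} $K$ is obtained by gluing an abstract copy of each subdivided rectangle to the skeleton along its boundary.
\end{defn}

Each vertex of $K$ lies over a site of $\Z^d$. A rectangle may lie over a face of the skeleton, in which case it forms a second sheet. There are at most two vertices over each site.

\begin{lem}\label{lem:geometry}
Let $K$ be a decorated skeleton and $Q$ a cube of side $\ell$.
\begin{enumerate}
\item Every closed edge path over $Q$ is contractible in the part of $K$ over $Q^{+12\ell}$.
\item Any two vertices which are not over $Q^{+5\ell}$ are joined by a path with no vertex over $Q$.
\end{enumerate}
In particular, the connected complex $K$ is simply connected.
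\end{lem}

\begin{proof}
Let $R$ be an attached rectangle meeting $Q$. If its shorter side is at most $\ell$, then $R\subset Q^{+2\ell}$. Otherwise $R\setminus Q$ is connected, and $R\cap Q$ is a rectangle whose intersection with $\partial R$ is connected or empty.

(i) By this alternative, the path can be contracted inside a rectangle or pushed into the skeleton, staying over the cube $Q^{+2\ell}$ of side $5\ell$. If $5\ell<L$, this cube meets at most one grid hyperplane in each direction. Its intersection with the skeleton is then star-shaped with respect to a point on all these hyperplanes. If $5\ell\geq L$, enlarge the cube by at most $2L\leq10\ell$ to a box made of cells. The two-skeleton of such a box is simply connected.

(ii) If a rectangle has a vertex outside $Q^{+5\ell}$, it has a corner there, and the two are connected in $R\setminus Q$. So it suffices to consider the skeleton, and we may assume that $Q$ meets it. If $\ell<L$, then $Q$ contains at most one grid vertex, and $F\setminus Q$ is connected for every face $F$. The claim follows because the grid graph with one vertex removed is connected. If $\ell\geq L$, choose a box $Q'\subset Q^{+2\ell}$ made of cells which contains the part of the skeleton in $Q$. A vertex outside $Q^{+5\ell}$ lies on a face disjoint from $Q'$. The grid vertices outside $Q'$ span a connected graph, unless the skeleton is finite and $Q'$ extends across it in some direction. In that case the whole skeleton lies in $Q^{+5\ell}$.
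\end{proof}

Orient the edges of $K$. For each edge, place a spin $\mathbb C[G]$ at the site below its initial vertex. A basis configuration is written $g=(g_{uv})$, with $g_{vu}=g_{uv}^{-1}$. For a $G$-valued function $\phi$ on the vertices put $(d\phi)_{uv}=\phi(u)^{-1}\phi(v)$. The gauge transformation by $\theta\in G$ at $u$ replaces $g_{vu}$ by $g_{vu}\theta$ for all neighbours $v$ of $u$. On $d\phi$ it acts by $\phi(u)\mapsto\phi(u)\theta$. The quantum double Hamiltonian is
\[
H_K=\sum_u(1-A_u)+\sum_p(1-B_p),
\]
where $A_u$ is the average of the gauge transformations at $u$, and $B_p$ projects onto configurations with trivial holonomy around the plaquette $p$. The terms commute. By simple connectivity, a configuration which is flat on all plaquettes is of the form $d\phi$.

\begin{prop}\label{prop:gauge}
For every decorated skeleton $K$, the Hamiltonian $H_K$ has LTO with an absolute constant $\kappa$.
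\end{prop}

\begin{proof}
Averaging the trivial configuration over the gauge transformations at finitely many vertices, and taking a weak-$*$ limit point, gives a frustration-free state.

Let $E$ be the set of edges whose spins are in $Q$, and let $O=|y'\rangle\langle y|$ be a matrix unit on $E$. Let $\psi$ be a unit vector on a large finite region which is annihilated by the terms in $Q^{+\kappa\ell}$. We show that $\langle\psi,O\psi\rangle$ does not depend on $\psi$.

Suppose that $\psi(g)\neq0$. If $\kappa$ is large enough, Lemma~\ref{lem:geometry}(i) shows that all cycles over $Q^{+7\ell}$ have trivial holonomy. Hence $g=d\phi$ there, for some function $\phi$ on the vertices of $K$. Assume $g|_E=y$ and let $g'$ be obtained by replacing $y$ with $y'$. If $g'$ is not flat on some plaquette containing an edge of $E$, then $\psi(g')=0$.

Otherwise, the same replacement turns $d\phi$ into a flat configuration $d\phi'$ on $K$. The function $\phi'\phi^{-1}$ is constant along the edges outside $E$. By Lemma~\ref{lem:geometry}(ii), after multiplying $\phi'$ on the left by a constant we have $\phi'=\phi$ outside $Q^{+5\ell}$. So $g'$ is obtained from $g$ by gauge transformations over $Q^{+5\ell}$, and $\psi(g')=\psi(g)$.

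It follows that $\langle\psi,O\psi\rangle$ is the $|\psi|^2$-probability of a fixed event concerning the edges over $Q^{+7\ell}$. The distribution of these edges is gauge invariant and supported on the single gauge orbit $\{d\phi\}$. It is therefore uniform on that orbit, whatever $\psi$ is.
\end{proof}

We write $\omega_K$ for the frustration-free state. The states $\omega_G$ and $\omega_G^N$ correspond to the skeleta with all spacings equal to one in $\Z^d$ and in $\Lambda_N$.

\section{Absorbing states}\label{sec:construction}

\subsection{Deforming the complex}

\begin{defn}
Two complexes $K,K'$ are \emph{$c$-close} if there are maps $f:K\to K'$ and $f':K'\to K$ between their vertex sets with the following properties. Both maps move the underlying site by at most $c$. Both send adjacent vertices to vertices at graph distance at most $c$. Finally, $f'f$ and $ff'$ move every vertex by graph distance at most $c$.
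\end{defn}

\begin{lem}\label{lem:circuit}
Let $(K_i,K_i')$ be a family of $c$-close pairs of decorated skeleta, where a single vertex is also allowed as a complex. Assume that altogether at most $m$ of their vertices lie over any site. Then a circuit with product state ancillas maps the stack of the $\omega_{K_i}$ to the stack of the $\omega_{K_i'}$, leaving all other spins in a product state. Its depth, its gate diameter and the number of ancillas per site are bounded in terms of $c$, $m$ and $d$.
\end{lem}

\begin{proof}
Consider one pair $(K,K')$. We use registers $g$ and $g'$ on the edges of $K$ and $K'$, and registers $\lambda$ and $\lambda'$ on their vertices. Initially $g$ is in the state $\omega_K$, each $\lambda'_{u'}$ is in the uniform superposition $|+\rangle$, and all other registers are in the state $|1\rangle$ labelled by the unit of $G$. For vertices at graph distance at most $c$, let $g(u,v)$ be the holonomy along a chosen shortest path from $u$ to $v$, and define $g'(u',v')$ in the same way. Apply the following four families of controlled multiplications, in this order:
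\begin{align*}
g'_{u'v'}&\mapsto g'_{u'v'}\cdot(\lambda'_{u'})^{-1}\,g(f'u',f'v')\,\lambda'_{v'},\\
\lambda_u&\mapsto\lambda_u\cdot(\lambda'_{fu})^{-1}\,g(f'fu,u),\\
g_{uv}&\mapsto g_{uv}\cdot\big[\lambda_u^{-1}\,g'(fu,fv)\,\lambda_v\big]^{-1},\\
\lambda'_{u'}&\mapsto\lambda'_{u'}\cdot\big[\lambda_{f'u'}^{-1}\,g'(ff'u',u')\big]^{-1}.
\end{align*}
Within each family the gates commute. They have bounded diameter and, even when all pairs are treated together, boundedly many of them meet each site. They can therefore be arranged in a bounded number of layers.

An input configuration has $g=d\phi$. Put $\phi'(u')=\phi(f'u')\lambda'_{u'}$. The first step writes $g'=d\phi'$ and the second writes $\lambda_u=\phi'(fu)^{-1}\phi(u)$. The two brackets then equal $g_{uv}$ and $\lambda'_{u'}$, so the last two steps erase $g$ and $\lambda'$. The output is thus supported on configurations with $g=1$, $\lambda'=1$ and $g'$ flat.

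It remains to check the invariance properties of the output. Multiply $\phi(u)$ on the right by $\theta$, at one vertex $u$, and keep $\phi'$ fixed. On input configurations this is a gauge transformation combined with translations of finitely many $\lambda'_{u'}$, so it fixes the input GNS vector. On output configurations it is the translation $\lambda_u\mapsto\lambda_u\theta$. Hence each $\lambda_u$ ends in the state $|+\rangle$. Similarly, multiply $\phi'(u')$ by $\theta$ and keep $\phi$ fixed. On the input this translates $\lambda'_{u'}$. On the output it is a gauge transformation at $u'$ combined with translations of finitely many $\lambda_u$. The output state of $g'$ is therefore gauge invariant and flat. By Proposition~\ref{prop:gauge} it is $\omega_{K'}$.
\end{proof}

\subsection{Coarsening at bounded speed}

\begin{lem}\label{lem:coarsen}
Let $d\geq3$ and $L\geq2$. There are decorated skeleta $K(L,s)$, $0\leq s\leq3dL$, with the following properties.
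\begin{enumerate}
\item $K(L,0)$ is the skeleton with all spacings $L$, and $K(L,3dL)$ is the skeleton with all spacings $2L$.
\item $K(L,s)$ and $K(L,s+1)$ are $3$-close.
\item If a vertex of $K(L,s)$ lies over $x$, then for at least $d-2$ indices $j$ there is $\epsilon_j\in\{0,1\}$ such that $x_j\equiv-\epsilon_js\pmod L$.
\end{enumerate}
The same holds inside $[0,N]^d$ if $2L$ divides $N$.
\end{lem}

\begin{proof}
Let $S_i$ be the skeleton with spacing $2L$ in the first $i$ directions and $L$ in the others. We pass from $S_{i-1}$ to $S_i$ in $3L$ steps, starting at time $3L(i-1)$. Let $F$ run over the faces of $S_i$ on which $x_i$ is constant. In the finite case, omit those with $x_i=N$. The boundary of $F+\eta e_i$ lies in $S_i$ for all $0\leq\eta\leq L$. Attaching the rectangles $F+Le_i$ to $S_i$ gives exactly $S_{i-1}$.

First we \emph{slide} the rectangles, by lowering $\eta$ from $L$ to $0$ in unit steps. For one step, let $f$ be the identity on $S_i$ and the translation by $-e_i$ on the interior vertices of the rectangles, and let $f'=f^{-1}$. Both maps send adjacent vertices to vertices at distance at most two. When $\eta=0$, each face $F$ is covered by a second sheet glued along $\partial F$.

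Next we \emph{shrink} the second sheets. Let $F_\tau$ be the part of $F$ within distance $\tau$ of a fixed corner. Attach $F_\tau$ in place of $F$, and lower $\tau$ from $2L$ to $0$ in unit steps. These rectangles have aspect ratio at most two. For one step, let $f$ keep every vertex over its site and merge the vertices over the new boundary $\partial F_{\tau-1}$ with those of $S_i$. Let $f'$ be the inclusion of vertex sets. Then $f$ maps edges to edges, $f'$ sends adjacent vertices to vertices at distance at most three, $ff'$ is the identity, and $f'f$ moves vertices by at most two. At $\tau=0$ only $S_i$ is left.

For (iii), every vertex has $d-2$ coordinates in $L\Z$, except in the interior of a sliding rectangle. There $d-3$ coordinates are in $L\Z$, and in addition $x_i\equiv\eta\equiv-s\pmod L$.
\end{proof}

For $s>3dL$ we put $K(L,s)=K(L,3dL)$, so that (ii) and (iii) continue to hold.

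\subsection{Four or more dimensions}

Concatenating these sequences for $L=2^k$ would put infinitely many layers over the origin. We therefore let the complexes drift while they coarsen.

\begin{prop}\label{prop:packing}
Let $d\geq4$. There are constants $c,m$ and decorated skeleta $K_0,K_1,\dots$ such that $\omega_{K_0}=\omega_G$, consecutive complexes are $c$-close, and altogether at most $m$ of their vertices lie over any site.
\end{prop}

\begin{proof}
Put $k_0=d+5$ and $M=2^{k_0}$. Define $z^k,u^k\in(2\Z)^d$ by
\[
z^k_j=\begin{cases}2&\text{if $k$ is even},\\ 2^{j+2}&\text{if $k$ is odd},\end{cases}
\qquad u^k=2z^{k+1}-z^k .
\]
For $k\geq k_0$, $L=2^k$ and $0\leq s<T_k:=3dL+L/M$, let
\[
K_{k,s}=K(L,s)+\frac LMz^k+su^k .
\]
At $s=T_k$ the translation vector would be $\frac{2L}Mz^{k+1}+3dLu^k$. The last summand lies in $2L\Z^d$, so the formula would give $K_{k+1,0}$. List the $K_{k,s}$ in lexicographic order as $K_1,K_2,\dots$. Since the $u^k$ are bounded, Lemma~\ref{lem:coarsen} shows that consecutive complexes are uniformly close. The complex $K_1$ is a periodic skeleton with the fixed spacing $M$. Nearest point maps show that it is close to the unit skeleton $K_0$.

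Fix a site $x$ and suppose that a vertex of $K_{k,s}$ lies over it. Since $d-2\geq2$, there are indices $j\neq l$ and $\epsilon_j,\epsilon_l\in\{0,1\}$ such that
\begin{equation}\label{eq:cong}
x_j\equiv\frac LMz^k_j+v_js,\qquad x_l\equiv\frac LMz^k_l+v_ls\pmod L,
\end{equation}
where $v_j=u^k_j-\epsilon_j$ and $v_l=u^k_l-\epsilon_l$. There are boundedly many choices for $j,l,\epsilon_j,\epsilon_l$ and the parity of $k$, and we fix one. This fixes $v_j$, $v_l$ and $\Delta=v_lz^k_j-v_jz^k_l$.

If $k$ is even, then $u^k_j=2^{j+3}-2$ and $\Delta=2(v_l-v_j)\neq0$. If $k$ is odd, then $u^k_j=4-2^{j+2}$ and
\[
\Delta=(4-\epsilon_l)2^{j+2}-(4-\epsilon_j)2^{l+2}\neq0,
\]
because $2^{j-l}\notin\{1,\frac34,\frac43\}$. In both cases $v_j\neq0$ and $0<|\Delta|<M$.

Eliminating $s$ from~\eqref{eq:cong} gives
\[
v_lx_j-v_jx_l\equiv2^{k-k_0}\Delta\pmod{2^k}.
\]
The right hand side is not divisible by $2^k$. Hence the $2$-adic valuation of the left hand side equals $k-k_0$ plus that of $\Delta$. The left hand side does not depend on $k$, so this determines $k$. The first congruence in~\eqref{eq:cong} then has at most $(3d+1)|v_j|$ solutions $s<T_k$. Thus boundedly many complexes have a vertex over $x$, and each has at most two.
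\end{proof}

\begin{thm}[Theorem~\ref{A}]\label{thm:absorb}
Let $d\geq4$ and let $\nu$ be the stack of the states $\omega_{K_t}$, $t\geq1$. Its spins have bounded dimension, it is the frustration-free state of a commuting projector Hamiltonian with LTO, and it absorbs $\omega_G$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:packing}, boundedly many spins and terms of $\sum_{t\geq1}H_{K_t}$ are present at each site. This Hamiltonian has LTO by Proposition~\ref{prop:gauge} and Lemma~\ref{lem:LTO}. Apply Lemma~\ref{lem:circuit} to all pairs $(K_t,K_{t-1})$, $t\geq1$. The resulting finite depth circuit maps $\nu$ to the stack of the $\omega_{K_t}$, $t\geq0$, which is $\nu\stack\omega_G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
A phase invariant $I$ is unchanged by circuits and product state ancillas. If it is additive, then $I(\nu)+I(\omega_G)=I(\nu)$, so $I(\omega_G)=0$.

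For the path, let $H$ and $H'$ be the commuting projector Hamiltonians of the two sides in Definition~\ref{def:catalyst}, with on-site terms for the ancillas. Turning on the layers of the circuit one after another conjugates $H$ continuously into a finite range Hamiltonian $H''$. Both $H''$ and $H'$ have $\nu\stack\omega_G\stack\varphi'$ as a non-degenerate ground state with gap at least one. So do all their convex combinations.
\end{proof}

\subsection{Three dimensions}

For $d=3$ every dyadic scale contributes a constant to the density of the stack. We compensate by keeping only one layer out of about $\log N$.

\begin{thm}[Theorem~\ref{C}]\label{thm:three}
Let $d=3$ and $N=2^p$ with $p\geq1$. There is a catalyst $\nu_N$ for $\omega_G^N$, supported in a cube of side $O(N)$, for which $\alpha$ is a circuit of depth $O(\log N)$. It is the frustration-free state of a commuting projector Hamiltonian with LTO. The on-site dimensions, including those of the ancillas, and all constants of the Hamiltonian are bounded independently of $N$.
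\end{thm}

\begin{proof}
Let $K_0$ be the unit skeleton in $\Lambda_N$ and put $t_k=9\cdot2^k-17$. For $1\leq k<p$ and $t=t_k+s$ with $0\leq s<9\cdot2^k$, take the finite complex $K(2^k,s)$ of Lemma~\ref{lem:coarsen}. This leads to the boundary of $[0,N]^3$. For $k=p$ and $t=t_p+s$ with $0\leq s<N$, take the boundary of $[0,N-s]^3$, which is again a skeleton. Consecutive boundaries are uniformly close, through the maps which move the largest coordinate value by one. In all cases let $K_t$ be the translate of this complex by $(2t+k)(1,1,1)$. End the sequence with a single vertex, which carries no spins. All consecutive complexes are then uniformly close.

If a vertex of $K_t$ lies over $x$, then for some $j$ and some $\epsilon\in\{0,1\}$,
\begin{equation}\label{eq:cong3}
x_j\equiv2t+k-\epsilon s\equiv(2-\epsilon)t+k-17\epsilon\pmod{2^k}.
\end{equation}
Let $m$ be the power of two with $p<m\leq2p$. Fix $x$, $j$, $\epsilon$ and the residue of $t$ modulo $m$. At most nine such $t$ belong to levels with $2^k<m$. For the other levels, reducing~\eqref{eq:cong3} modulo $m$ determines $k$. Then~\eqref{eq:cong3} has at most $18$ solutions $t$ in that level. So for each residue class modulo $m$, boundedly many vertices of the corresponding complexes lie over any site.

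Let $\nu_N$ be the stack of the $\omega_{K_t}$ with $t=m,2m,\dots$, where layers beyond the end of the sequence are empty. It has LTO as before. Apply Lemma~\ref{lem:circuit} $m$ times, each time lowering all indices by one. A round involves two residue classes, so it has bounded depth and uses boundedly many spins per site. The spins it frees are in a product state and are reused in the next round. After $m$ rounds the indices are $0,m,2m,\dots$, and the state is $\nu_N\stack\omega_G^N$.
\end{proof}

\section{Obstructions in low dimensions}\label{sec:obstructions}

In this section $G$ is non-trivial, and $\nu$ is a catalyst of range $D$ for $\omega_G^N$ or for $\omega_G$. All figures are placed inside $\Lambda_N$, after a translation. In the case of $\omega_G$ the number $N$ is arbitrary.

\subsection{Fluxes inside a catalyst}

Using the catalyst $n$ times shows that it contains $n$ independent gauge theories at the length scale $r=3nD$. Let $Z$ be a $(d-1)$-dimensional lattice box in the hyperplane $x_2=0$, with relative boundary $\partial Z$. A lattice loop \emph{links} $\partial Z$ if it traverses exactly one of the edges $(u,u+e_2)$, $u\in Z$, and does so once.

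\begin{lem}\label{lem:flux}
Let $n\geq1$ and $r=3nD$. For every lattice loop $\gamma$ there is a measurement (POVM) $M^\gamma$ on the catalyst, supported in $\gamma^{+r}$, with outcomes in $\{0,1\}^n$. For every $Z$ there are states $\nu_\sigma$ of the catalyst, $\sigma\in\{0,1\}^n$. They have the following properties, where $C_0$ is an absolute constant.
\begin{enumerate}
\item $\nu_\sigma$ is obtained from $\nu$ by a channel supported in $Z^{+r}$.
\item $\nu_\sigma=\nu$ on each cube of side $\ell$ at distance more than $C_0(\ell+r)$ from $\partial Z$.
\item If $\gamma$ links $\partial Z$ and is at distance more than $C_0r$ from it, then $M^\gamma$ has the outcome $\sigma$ with certainty in the state $\nu_\sigma$.
\item Let $\gamma,\gamma'$ be more than $2r$ apart and bound a cylinder of plaquettes. In any state which agrees with $\nu$ on the $r$-neighbourhood of each of these plaquettes, $M^\gamma$ and $M^{\gamma'}$ have equal outcomes with certainty.
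\end{enumerate}
\end{lem}

\begin{proof}
Fix $\theta\neq1$ in $G$, a corner $u_0$ of $Z$, and paths in $Z$ from $u_0$ to each $u\in Z$. Let $X$ be the unitary which multiplies $g_{u,u+e_2}$ on the left by $g(u_0,u)^{-1}\theta\,g(u_0,u)$, for all $u\in Z$. It commutes with the gauge transformations away from $u_0$. On flat configurations it creates curvature only at plaquettes touching $\partial Z$, and it gives a non-trivial holonomy to every linking loop. By Proposition~\ref{prop:gauge}, it does not change the ground state on a cube whose distance from $\partial Z$ is a large multiple of its side.

Iterating $\alpha$ with $n$ fresh copies of $\varphi$ gives an isomorphism of range $nD$ which turns $\nu\stack\varphi^{\otimes n}$ into $\nu$ stacked with $n$ gauge theories and a product state. Apply it, apply $X$ to the gauge theories with $\sigma_i=1$, and undo it. Let $\nu_\sigma$ be the restriction of the result to the catalyst. Properties (i) and (ii) follow, and (ii) holds even with the ancillas included. In particular, the ancillas far from $\partial Z$ are still in their product state.

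Now measure in each of the $n$ gauge theories whether the holonomy along $\gamma$ is trivial. Transport this measurement back by the isomorphism, and evaluate the ancillas in $\varphi^{\otimes n}$. This defines $M^\gamma$, and (iii) follows. In the situation of (iv), every plaquette of the cylinder is flat in all $n$ gauge theories. The holonomies along $\gamma$ and $\gamma'$ are then conjugate.
\end{proof}

\subsection{Two dimensions}

For a finite set $X$ put
\[
\mu_w(X)=S(X)+S(X^{+w})-S(X^{+w}\setminus X),
\]
where $S$ is the von Neumann entropy in the state $\nu$. This is the quantity in Axiom A0 of~\cite{SKK}. For a pure state it is the mutual information between $X$ and the complement of $X^{+w}$. It therefore vanishes for some fixed $w$ if the correlation length is zero.

\begin{thm}[Theorem~\ref{D}(i)]\label{thm:two}
Let $d=2$, and let the on-site dimensions of the catalyst be at most $q\geq2$. If $w\geq1$ and $\mu_w(X)\leq1$ for all $X\subset\Lambda_N$, then
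\[
D\geq\frac{cN}{w^2\log q}
\]
with an absolute constant $c>0$. In particular, $\nu$ does not absorb $\omega_G$ if one can take $w=o(\sqrt N)$.
\end{thm}

\begin{proof}
Let $b$ be a large fixed multiple of $r=3nD$. Let $Z=[0,2b]\times\{0\}$ and $\gamma=\partial[-b,b]^2$. This figure fits into $\Lambda_N$ if $n\leq c'N/D$, so it suffices to show that $n=O(w^2\log q)$ whenever it fits. We may assume $w\leq r$, since otherwise $n<w$.

Let $B=(b,0)+[-4r,4r]^2$, which contains $\gamma^{+r}\cap Z^{+r}$, and put
\[
Y=(\gamma^{+r}\cup B^{+w})\setminus B,\qquad A=Y\cap Z^{+r},\qquad Y'=Y\setminus A^{+w}.
\]
The set $A$ consists of the two places where the ring $B^{+w}\setminus B$ crosses the strip $Z^{+r}$. The remainder $C=Y\setminus(A\cup Y')$ consists of four corners with $w^2$ sites each.

Choose $\sigma$ uniformly at random and prepare $\nu_\sigma$. By Lemma~\ref{lem:flux}(iii) and the chain rule for the mutual information,
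\[
n\log2=I(\sigma:Y')+I(\sigma:A|Y')+I(\sigma:C|AY')+I(\sigma:B|Y).
\]
The first term vanishes by Lemma~\ref{lem:flux}(i), and the third is at most $2|C|\log q$. By Lemma~\ref{lem:flux}(ii), all $\nu_\sigma$ agree with $\nu$ on $A^{+w}$ and on $B^{+w}$. Subadditivity and weak monotonicity give
\[
I(\sigma:A|Y')=S(A|Y')-S(A|Y'\sigma)\leq S(A)+S(A|A^{+w}\setminus A)=\mu_w(A).
\]
Strong subadditivity and the Araki--Lieb inequality give
\[
I(\sigma:B|Y)=S(B|Y)-S(B|Y\sigma)\leq S(B|B^{+w}\setminus B)+S(B)=\mu_w(B).
\]
Altogether $n\log2\leq2+8w^2\log q$.
\end{proof}

\subsection{Three dimensions}

In three dimensions the corners become segments with a length of order $r$, and the previous argument only gives $n=O(r)$. We shall show that each new gauge theory also forces a new linear relation among the checks along a line. The total number of such relations, summed over all scales, is bounded by the length of the line.

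Assume that the sites of the catalyst consist of qubits, and that $\nu$ is the frustration-free state of a Hamiltonian with LTO whose terms are $(1-P)/2$ for certain Pauli operators $P$, the \emph{checks}. Constants may now depend on $\xi$, $\kappa$ and the number of checks meeting a site.

We regard finitely supported Pauli operators modulo phases as a vector space over $\mathbb F_2$, with the commutator form $\langle\cdot,\cdot\rangle$. Let $\nu^E$ be the state $\nu$ conjugated by the Pauli operator $E$. Let $\caS$ be the space of Pauli operators commuting with all checks, and $\caS(X)$ the subspace of those supported in $X$. By Lemma~\ref{lem:LTO}, $|\nu(P)|=1$ for $P\in\caS$, while $\nu(P)=0$ for $P\notin\caS$. We need two standard facts, the second being a form of the cleaning lemma~\cite{BT}.

\begin{lem}\label{lem:pauli}
\begin{enumerate}
\item If $Q$ is a cube of side $\ell$, then $\caS(Q)$ lies in the span of the checks supported in $Q^{+\kappa\ell}$.
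\item If $A$ is finite and $E$ commutes with $\caS(A)$, then $E$ can be made trivial on $A$ by adding checks which meet $A$.
\end{enumerate}
\end{lem}

\begin{proof}
If (i) failed for $P$, some Pauli operator $E$ would commute with those checks but not with $P$. The state $\nu^E$ would contradict LTO. For (ii), consider the restrictions to $A$ of the checks meeting $A$. Their commutant among the Pauli operators on $A$ is $\caS(A)$. Their span is therefore the commutant of $\caS(A)$, which contains the restriction of $E$.
\end{proof}

Finite sets of checks form a vector space under symmetric difference. A \emph{relation} is such a set whose checks sum to zero. Let $\caR_\rho$ be the span of the relations for which the union of the supports has diameter at most $\rho$. For a set $F$ of checks and a region $J$, let $F|_J$ be the subset of those checks which meet $J$. A \emph{rod} is a translate of $\Z\times\{1,\dots,\xi\}^2$. Define
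\[
\Phi(\rho)=\sum_{T\text{ rod}}\dim\big(\caR_\rho|_{T\cap\Lambda_N}\big).
\]
The function $\Phi$ is non-decreasing, and $0\leq\Phi\leq CN^3$.

\begin{prop}\label{prop:increment}
There are constants $c_1>0$ and $C_1\geq2$ such that, for all integers $\rho\geq1$ with $C_1D\rho\leq N/3$,
\[
\Phi(C_1D\rho)-\Phi(\rho)\geq c_1N^3/D .
\]
\end{prop}

\begin{proof}
Let $n\geq\max(\rho,\xi)$ be chosen later, and let $r=3nD$. Take lengths $r\ll a\ll b\ll h$, each a sufficiently large constant multiple of the previous one. In coordinates $(x,y,z)$, put
\[
Z=[0,2h]\times\{0\}\times[-2h,2h],\qquad\Sigma=\partial[-b,b]^2\times[-h,h].
\]
The two boundary loops $\gamma_\pm$ of the cylinder $\Sigma$, at heights $\pm h$, both link $\partial Z$. Let $\caC$ be the set of checks supported in $\Sigma^{+a}$, and let $\caE$ be the space of Pauli operators commuting with $\caC$. Let $\caE_Z\subset\caE$ consist of the Pauli operators supported in $Z^{+r}$ which commute with all checks at distance more than $a$ from $\partial Z$.

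For a set $F$ of checks, let $W(F)$ be the sum of those which meet $\{z>0\}$. If $F$ is a relation, $W(F)$ is also the sum of the other checks of $F$. It is then supported in the slab $\Pi=\{-\xi<z\leq0\}$. Let $V$ be the space of relations supported in $[-2h,2h]^3$ whose checks meeting $\Pi$ belong to $\caC$. Note that $V\subset\caR_{4h}$.

\emph{Step 1: the form $\langle E,W(R)\rangle$ on $\caE_Z\times V$ has rank at least $n$.}
Let $E\in\caE$. By LTO and Lemma~\ref{lem:flux}(iv), the outcomes of $M^{\gamma_+}$ and $M^{\gamma_-}$ are equal in the state $\nu^E$. They are also independent, since $\nu^E$ has zero correlation length. Hence both take a definite value $\beta(E)\in\{0,1\}^n$.

Let $\caE_\pm\subset\caE$ be the subspace commuting with $\caS(\gamma_\pm^{+r})$. Adding an element of $\caE_\pm$ to $E$ does not change $\nu^E$ on $\gamma_\pm^{+r}$. So $\beta$ is a function on the finite dimensional space $\caE/(\caE_++\caE_-)$. A linear functional on this space can be written both as $\langle\cdot,P_+\rangle$ and as $\langle\cdot,P_-\rangle$, with $P_\pm\in\caS(\gamma_\pm^{+r})$. Then $P_++P_-$ commutes with $\caE$, so it is a sum of checks from $\caC$. By Lemma~\ref{lem:pauli}(i), $P_\pm$ is a sum of checks within distance $h/2$ of $(0,0,\pm h)$. Together, these three sums form a relation $R\in V$ with $\langle E,W(R)\rangle=\langle E,P_+\rangle$ for all $E\in\caE$. Consequently the numbers $\langle E,W(R)\rangle$, $R\in V$, determine $\beta(E)$.

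It remains to see that $\beta$ maps $\caE_Z$ onto $\{0,1\}^n$. Let $\Omega$ be the GNS vector of $\nu$. By Lemma~\ref{lem:flux}(i), $\nu_\sigma$ is a mixture of linear combinations of vectors $E\Omega$ with $E$ supported in $Z^{+r}$. By Lemma~\ref{lem:flux}(ii), these combinations satisfy the checks far from $\partial Z$, so only terms with $E\in\caE_Z$ are needed. If $\beta(E)\neq\sigma$, the POVM element $M^{\gamma_+}_\sigma$ annihilates $E\Omega$. Since $\nu_\sigma(M^{\gamma_+}_\sigma)=1$, some $E\in\caE_Z$ has $\beta(E)=\sigma$.

\emph{Step 2: the form is carried by two segments.}
Let $A=(b,0,0)+[-3a,3a]^3$, and define
\[
T_\pm=\Pi\cap\{3a<\pm y\leq3a+\xi\},\quad
J_\pm=T_\pm\cap\{|x-b|\leq a\},\quad
J'_\pm=T_\pm\cap\{|x-b|\leq3a\}.
\]
The $T_\pm$ are rods. Every $E\in\caE_Z$ commutes with $\caS(A)$, by Lemma~\ref{lem:pauli}(i) and $a\ll b$. By Lemma~\ref{lem:pauli}(ii), adding checks turns $E$ into an operator $E'$ supported in $(Z^{+r}\cup A^{+\xi})\setminus A$. We choose $E'$ linearly in $E$, and let $E''$ be its restriction to $J'_+\cup J'_-$. For $R\in V$ the operator $W(R)$ is supported in $\Pi\cap\Sigma^{+a}$, which meets the support of $E'$ only in $J_+\cup J_-$. Therefore
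\begin{equation}\label{eq:segments}
\langle E,W(R)\rangle=\langle E'',W(R)\rangle .
\end{equation}
Now let $F$ be a relation of diameter at most $\rho$ with a check meeting $J_+$ or $J_-$. Since $\rho\leq a$, the operators $E'$ and $E''$ agree on the support of $W(F)$. Moreover $E$ commutes with every check of $F$. Hence
\begin{equation}\label{eq:small}
\langle E'',W(F)\rangle=\langle E,W(F)\rangle=0 .
\end{equation}

\emph{Step 3: most of the relations are new.}
Let $V_0$ be the space of those $R\in V$ for which $R|_{J_\pm}\in\caR_\rho|_{J_\pm}$ for both signs. To $R\in V_0$ we can add relations as in~\eqref{eq:small} so that the sum $\widetilde R$ has no check meeting $J_+\cup J_-$. By~\eqref{eq:segments} and~\eqref{eq:small},
\[
\langle E,W(R)\rangle=\langle E'',W(\widetilde R)\rangle,
\]
and this depends only on the checks of $\widetilde R$ which meet $J'_+\cup J'_-$. Every check of $R$ meeting $J'_\pm$ belongs to $\caC$, so it meets $J_\pm$ and has been removed. The remaining checks come from the added relations. They meet $J'_\pm$ within distance $\rho$ of an end of $J_\pm$. There are at most $C_2\rho$ such checks, for a constant integer $C_2\geq\xi$. So the form has rank at most $C_2\rho$ on $\caE_Z\times V_0$.

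Let $e_\pm$ be the dimension of $V|_{J_\pm}$ modulo $\caR_\rho|_{J_\pm}$, and choose $n=2C_2\rho$. By Step~1,
\begin{equation}\label{eq:new}
e_++e_-\geq\dim(V/V_0)\geq n-C_2\rho=n/2 .
\end{equation}

\emph{Step 4: summation.}
With this choice $4h=C_1D\rho$ for a constant $C_1$, and $h\leq N/12$ by assumption. Steps~1--3 apply to every translate of the figure whose origin lies in $[N/4,3N/4]^3$. Let the $y$ and $z$ coordinates of the origin take all possible values, and let its $x$ coordinate run through a progression with step $5h$. This gives at least $cN^3/h$ figures.

Consider the figures with given $y$ and $z$. They share the rod $T_+$, and the relations in the space $V$ of one figure have no check meeting the segment $J_+$ of another. Restricting to all these segments shows that the sum of their numbers $e_+$ is at most
\[
\dim\big(\caR_{4h}|_{T_+\cap\Lambda_N}\big)-\dim\big(\caR_\rho|_{T_+\cap\Lambda_N}\big).
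\]
The same holds for $T_-$. Each rod occurs at most once as $T_+$ and at most once as $T_-$. Summing~\eqref{eq:new} over all figures gives
\[
2\big(\Phi(4h)-\Phi(\rho)\big)\geq\frac{cN^3}h\cdot\frac n2 .
\]
Since $h$ is a constant multiple of $nD$, the claim follows.
\end{proof}

\begin{thm}[Theorem~\ref{D}(ii)]\label{thm:lower}
Let $d=3$ and let $\nu$ be a stabilizer state with LTO. If $\nu$ is a catalyst of range $D$ for $\omega_G^N$, then $D\log(2D)\geq c\log N$. No such $\nu$ is a catalyst of finite range for $\omega_G$.
\end{thm}

\begin{proof}
Add the inequalities of Proposition~\ref{prop:increment} for $\rho=1,C_1D,(C_1D)^2,\dots$, as long as $C_1D\rho\leq N/3$. Since $0\leq\Phi\leq CN^3$, we obtain
\[
\frac{c_1}D\left\lfloor\frac{\log(N/3)}{\log(C_1D)}\right\rfloor\leq C,
\]
which is the first claim. For $\omega_G$ the same inequality holds for every $N$ with $D$ fixed, which is impossible.
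\end{proof}

\end{document}
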